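\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\cell}{cell}

\title{A Simpler External Memory Priority Queue with DecreaseKeys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Larsen showed that an external memory priority queue on the keys
$1,\dots,N$ can support Insert, Delete, ExtractMin and DecreaseKey in expected
amortized $O(\frac1B\log\frac NB/\log\log N)$ I/Os. We give a simpler proof of
their theorem using a different data structure. It recomputes copies of the
smallest entries on a fixed schedule, so each of its levels can be analyzed
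separately. The proof has two invariants, uses plain bitmaps in place of a
dynamic filter, and never has to detect or repair a false positive. The only
algorithm used as a black box is linear-time selection.
\end{abstract}

\section{Introduction}
A priority queue stores a set $S$ of \emph{entries} $(k,p)$, where $k$ is a key,
$p$ is a priority, and no two entries have the same key. Applications such as
Dijkstra's algorithm use it through four operations:
\begin{itemize}
\item Insert$(k,p)$: Add $(k,p)$, for a key $k$ that is absent.
\item Delete$(k)$: Remove the entry of $k$, if it has one.
\item ExtractMin$()$: Report an entry of least priority and remove it.
\item DecreaseKey$(k,p)$: Replace the entry $(k,p')$ of $k$ by $(k,\min(p,p'))$.
\end{itemize}
As in the data structures of \cite{KS,JL}, the caller of Delete or DecreaseKey
need not know the current priority of $k$.

\paragraph{External Memory Model.}
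We work in the model of Aggarwal and Vitter \cite{AV}. Computation is free and
takes place in a memory of $M$ words. All other data lies on a disk, in blocks of
$B$ words, and reading or writing a block costs one I/O. A queue has expected
amortized cost $c$ if any $U$ operations, starting from the empty queue, take at
most $cU$ I/Os in expectation.

\paragraph{Priority Queues in External Memory.}
Without DecreaseKey, the sorting bound of $O(\frac1B\log_{M/B}\frac NB)$ I/Os per
operation is attainable \cite{Arge,FJKT}. With DecreaseKey, Kumar and Schwabe
\cite{KS} obtained $O(\frac1B\log\frac NB)$, and Eenberg, Larsen and Yu
\cite{ELY} proved that $\Omega(\frac1B\log B/\log\log N)$ is necessary when
$N\ge M^{4+\varepsilon}$. Jiang and Larsen \cite{JL} then improved the upper
bound by a factor of $\log\log N$. We know of no other proof of their bound.

\paragraph{Our Result.}
We give a new and simpler proof of the theorem of Jiang and Larsen.

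\begin{theorem}\label{thm:main}
Let the keys be integers in $\{1,\dots,N\}$, and let the priorities be comparable
values that each fit in a word of $w=\Theta(\log N)$ bits. If
$M>B\log^{0.01}N$, then Insert, Delete, ExtractMin and DecreaseKey can be
supported in expected amortized $O(\frac1B\log\frac NB/\log\log N)$ I/Os.
\end{theorem}

The queue always answers correctly, and it only copies and compares priorities.
A key may be deleted and reinserted any number of times, and the operations may
depend on earlier answers.

\paragraph{Related Work.}
From \cite{JL} we keep the idea that a polylogarithmic fanout is affordable if
most data is consulted only through short hashed summaries. Iacono and
P\u{a}tra\c{s}cu \cite{IP} had used short hashes to a similar end for
dictionaries. Our layout is closer to the heaps of Brodal et al.\ \cite{BFMZ} and
of Chowdhury and Ramachandran \cite{CR}, which scan geometrically growing lists
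sorted by key and match the bound of \cite{KS}. Iacono, Jacob and Tsakalidis
\cite{IJT} build on those heaps to obtain cheaper updates and more expensive
extractions. Like them, we use the folklore device of keeping several priorities
for one key and discarding the obsolete ones late.

Our other ingredients also have precedents. Rebuilding on a fixed schedule goes
back to Bentley and Saxe \cite{BS}, and it is used in oblivious priority queues
such as that of Thie{\ss}en and Vahrenhold \cite{TV}. Recording deletions as
tombstones is standard in log-structured merge trees \cite{LSM}, and the way we
pass them on resembles time-forward processing \cite{CGG}. Our bitmaps are Bloom
filters \cite{Bloom} with one universal hash function \cite{CW}. We keep data in
hash order so that the bitmaps are accessed sequentially, as Bender et al.\
\cite{QF} do for their filters.

\section{Data Structure}
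\subsection{Previous Solution}
The queue of \cite{JL} is a tree of degree $\log^{0.01}N$ over the key space.
Entries move up and down the tree as nodes underflow and overflow. An operation
travels downward, and a dynamic filter \cite{PPR} at each node helps decide
whether it should stop there. After a false positive it waits at the wrong node
until the mistake is found and undone. Four mutually recursive procedures
maintain this structure, and they are checked against seven invariants.

\subsection{Our Data Structure}
We make two changes. First, the levels hold \emph{copies} of the smallest
entries, and every operation passes through every level. The data exchanged
between levels then has an explicit description, and no level overflows or
underflows. Second, a deletion is only required to be stored \emph{no later than}
the records it cancels, in the order in which a level is searched. A false
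positive can only place it too early, which is allowed.

\paragraph{Conventions.}
Let Update$(k,p)$ act as Insert if $k$ is absent and as DecreaseKey otherwise
\cite{KS}. Once an ExtractMin has been answered, we record it as a Delete of the
returned key. The history is thus a sequence of Updates and Deletes, and $S_\tau$
denotes the set of entries at \emph{time} $\tau$, that is, after the first $\tau$
of them. Entries are compared by priority, with ties broken by key. We write
$\Top_m(S)$ for the $m$ least entries of $S$, or for all of $S$ if $|S|<m$.

Put $t=\lfloor\log^{0.003}N\rfloor$. Since the bounds are asymptotic, we assume
that $N$ is large enough that $t\ge2$, $t^3\le w$, and the $O(t^3B)$ words of
memory we use are available. If $N\le t^3B$, we keep $S$ in memory and perform no
I/Os. Otherwise let $h$ be the largest integer with $t^{h+2}B\le N$, and let
$n_i=t^i\lceil N/t^h\rceil$ for $0\le i\le h$. Then
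\[
 t^2B\le n_0\le t^3B,\qquad N\le n_h\le 2N,\qquad
 1\le h\le\log_t\tfrac NB=O\bigl(\log\tfrac NB/\log\log N\bigr).
\]

Fix a prime $P$ with $N<P\le2N$, and draw $a$ uniformly from $\{1,\dots,P-1\}$.
This is our only random choice. The map $\pi(k)=ak\bmod P$ is injective on the
keys. The $\tau$th operation carries the \emph{stamp} $(\tau-1)\bmod n_h$. A list
is \emph{sorted} if its items appear in order of $\pi(\text{key})$, and items
with equal keys appear in order of stamp. We never sort by priority.

\paragraph{Levels.}
There are levels $0,\dots,h$. Whenever the time $\tau$ is a positive multiple of
$n_i$, level $i$ produces two sorted lists:
\begin{itemize}
\item a \emph{log} $L_i$, consisting of the last $n_i$ operations, and
\item a \emph{snapshot} $T_i$, which will be shown to equal $\Top_{n_i}(S_\tau)$.
\end{itemize}
Initially all snapshots are empty. Since $n_i$ divides $n_h$, the stamps in a log
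give the true order of its operations. The snapshot $T_0$ is kept in memory,
together with the \emph{pending} operations, those issued since $T_0$ was
produced. Each level $i<h$ obtains its snapshots from a \emph{selector} of size
$n_i$.

\paragraph{Selectors.}
A selector of size $n\ge t^2B$ represents a set $X$ of entries, initially empty.
During its life it is fed at most $2t$ \emph{batches}. A batch is a sorted list
of at most $n$ Updates and Deletes with distinct stamps. The selector applies
them to $X$ in order of stamp and returns $\Top_n(X)$ as a sorted list. Our goal
is to spend $O(n/B)$ I/Os per batch, although $X$ may have $2tn$ entries.

The selector prefixes each stamp with the number of its batch, so that stamps
order all the operations it has received. It stores an Update$(k,p)$ with stamp
$s$ as an \emph{offer} $(p,k,s)$, and a Delete$(k)$ with stamp $s$ as a
\emph{tombstone} $(k,s)$. These \emph{records} take $O(1)$ words each. Offers are
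compared lexicographically.

The ordered universe of offers is partitioned into intervals, initially just one.
Each interval has a \emph{bucket}, and the buckets are ordered like their
intervals. A bucket has two parts:
\begin{enumerate}
\item Sorted lists on disk, called \emph{runs}. Together they contain the stored
offers of its interval and some tombstones.
\item A bitmap of $t^2n$ bits on disk. A bit is set if and only if it is the cell
of the key of some offer in the bucket, where
\[
  \cell(k)=\lfloor t^2n\cdot\pi(k)/P\rfloor .
\]
\end{enumerate}
Note that the cells are nondecreasing along any sorted list.

\section{Invariants}
Both invariants concern a single selector.

\begin{definition}[Live and Dead Offers]
A tombstone \emph{cancels} every offer with the same key and an earlier stamp. An
offer is \emph{dead} if some tombstone received so far cancels it, whether or not
that tombstone is still stored. Otherwise the offer is \emph{live}.
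\end{definition}

By the meaning of Update and Delete, a key is in $X$ exactly when some offer
received for it is live, and its priority is the least priority of such an offer.

\begin{invariant}[Offers]\label{inv:offers}
For every entry $(k,p)\in X$, a live offer $(p,k,s)$ is stored.
\end{invariant}

\begin{invariant}[Tombstones]\label{inv:tomb}
Every stored dead offer is cancelled by a tombstone that is stored in the same
bucket or in an earlier one.
\end{invariant}

\section{Operations}
\subsection{Update, Delete and ExtractMin Operations}\label{sec:ops}
An Update or Delete is appended to the pending operations. ExtractMin applies the
pending operations to a copy of $T_0$, returns the least entry of the result, and
appends a Delete of its key. (If the result is empty, it reports an empty queue
and appends nothing.) All this takes place in memory.

When the time $\tau$ reaches a multiple of $n_0$, let $j\le h$ be the largest
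index such that $n_j$ divides $\tau$. The pending operations, once sorted, become
the new log $L_0$. For $i=1,\dots,j$, we merge the last $t$ logs of level $i-1$
into the new log $L_i$. Then we compute the new snapshot $T_i$ for
$i=j,\dots,0$:
\begin{itemize}
\item If $i=h$, apply $L_h$ to the old $T_h$ by scanning the two lists together.
\item If $i=j<h$, feed $L_i$ to the selector of level $i$. Its answer is $T_i$.
\item If $i<j$, replace the selector of level $i$ by an empty one. Turn the
entries of the new $T_{i+1}$ into Updates, stamped by position, and feed them to
the selector in $t$ batches of at most $n_i$ each. Its last answer is $T_i$.
\end{itemize}
A selector is fed at most $t$ batches from a snapshot and at most $t-1$ logs, so
it stays within its limit of $2t$ batches. It remains to describe how it handles
them.

\subsection{Route$(Y)$ and Open$(b)$ Procedures}
Route$(Y)$ takes a set $Y$ of records, given as a sorted list of offers and a
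sorted list of tombstones. It first puts each offer in the bucket whose interval
contains it, and sets the bit of its cell there. It then puts each tombstone
$(k,s)$ in the \emph{first} bucket in which bit $\cell(k)$ is set, and drops the
tombstone if there is no such bucket. Each of these two passes adds at most one
run to each bucket.

Open$(b)$ merges the runs of bucket $b$. It returns all the offers found and, for
each key, only the latest tombstone found, in the format that Route expects. The
bucket is left empty and its bitmap is cleared.

\paragraph{Analysis.}
A bucket holding an offer for $k$ has bit $\cell(k)$ set. This gives the only
property of the bitmaps that correctness depends on.

\begin{observation}\label{obs:route}
If a tombstone of $Y$ cancels an offer that is stored after Route$(Y)$, then the
tombstone is stored in the bucket of that offer or in an earlier one.
\end{observation}

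\subsection{Feed Procedure}\label{sec:feed}
The selector handles a batch in three steps.
\begin{enumerate}
\item Route the records of the batch.
\item \emph{Split} each bucket $b$ that has more than $4n$ offers: let
$Y=\text{Open}(b)$, cut the interval of $b$ in two at the median offer of $Y$,
replace $b$ by two empty buckets for these intervals, and call Route$(Y)$.
\item Let $Y$ be the result of opening the first bucket. Discard from $Y$ the
offers cancelled by tombstones of $Y$, and then all but the least remaining offer
of each key. Call the offers left in $Y$ the \emph{survivors}.
\begin{enumerate}
\item If there are at least $n$ survivors, or only one bucket, call Route$(Y)$
and return the entries given by the $n$ least survivors (by all survivors, if
there are fewer).
\item Otherwise \emph{join} the first two buckets: remove the first, which is now
empty, and add its interval to that of the second. Call Route$(Y)$ and repeat
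Step~3.
\end{enumerate}
\end{enumerate}
Step~3 terminates because each repetition removes a bucket.

\paragraph{Analysis.}
The invariants hold for an empty selector. We show by induction that they hold
after each call to Route, and that the answer is $\Top_n(X)$.

We begin with Invariant~\ref{inv:tomb}. Let $o$ be a dead offer that is stored
after Route$(Y)$. By Observation~\ref{obs:route}, we may assume that no tombstone
of $Y$ cancels $o$. In Step~1 this means that $o$ was stored and dead before the
batch, and no old record has moved. In Steps~2 and~3, consider the tombstone that
the invariant provided for $o$ before the call to Open. It was not in the opened
bucket, since $Y$ would then contain it or a later tombstone of the same key. So
it has not moved. If $o$ has not moved either, we are done. Otherwise $o$ was in
the opened bucket and the tombstone is in an earlier one. This is possible only
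in Step~2, and there both new buckets still come after the tombstone.

For Invariant~\ref{inv:offers}, let $(k,p)$ be an entry of $X$ after the batch is
applied. If the batch contains a live offer $(p,k,s)$, then Step~1 stores it.
Otherwise $p$ comes from an older offer that is still live. In that case the
batch has no Delete$(k)$, so $(k,p)$ was already in $X$ and its stored offer
remains live. Step~2 discards no offers.

In Step~3, call the least stored live offer of a key its \emph{best} offer. By
Invariant~\ref{inv:offers}, the best offers are, apart from their stamps, exactly
the entries of $X$, and they are ordered in the same way. By
Invariant~\ref{inv:tomb}, the offers of the first bucket that are cancelled by
tombstones of $Y$ are exactly its dead offers. The first interval is an initial
segment of the order, so the survivors are exactly the best offers in that
interval. Hence no best offer is discarded, and Invariant~\ref{inv:offers} is
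preserved. It also follows that the survivors are the least entries of $X$, and
all of $X$ if there is only one bucket. The answer is therefore $\Top_n(X)$.

\section{Analysis}
We first bound the number of hash collisions. We then prove that the queue is
correct (Theorem~\ref{thm:correct}) and bound its cost (Theorem~\ref{thm:io}).
These two theorems give Theorem~\ref{thm:main}.

\subsection{Hash Collisions}
\begin{lemma}\label{lem:hash}
Consider a selector of size $n$, and a set $K$ of at most $2tn$ keys that does
not depend on $a$. Let $C$ be the number of keys of $K$ that share their cell
with another key of $K$. Then $\mathbb E[C]\le8n$.
\end{lemma}

\begin{proof}
Let $m=t^2n$. If distinct keys $k,k'$ share a cell, then $d=|\pi(k)-\pi(k')|$
satisfies $0<dm<P$. So $a(k-k')\equiv\pm d\pmod P$ for an integer $d$ with
$1\le d\le(P-1)/m$. As $a(k-k')$ is uniform over the $P-1$ nonzero residues, this
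has probability at most $2/m$. Summing over ordered pairs gives
$\mathbb E[C]\le(2tn)^2\cdot2/m=8n$.
\end{proof}

\subsection{Correctness}
The levels rely on the familiar fact that a short sequence of operations cannot
expose an entry of high rank. Write $L(S)$ for the result of applying a sequence
$L$ of Updates and Deletes to $S$.

\begin{lemma}\label{lem:local}
If $A=\Top_u(S)$ and $|L|\le u-m$, then $\Top_m(L(A))=\Top_m(L(S))$.
\end{lemma}

\begin{proof}
We may assume $A\ne S$, so that $|A|=u$. Call a pair $(k,p)$ \emph{small} if it
is at most the largest entry of $A$. Then $A$ and $S$ have the same small
entries. Applying one operation to both sets preserves this property. This is
clear for a Delete, and for an Update of a key whose entry is small. After any
other Update$(k,p)$, the key $k$ has a small entry if and only if $(k,p)$ is
small, and that entry is then $(k,p)$ in both sets.

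Each operation reduces the number of small entries by at most one. So $L(A)$ and
$L(S)$ have the same small entries, and at least $m$ of them.
\end{proof}

\begin{theorem}[Correctness]\label{thm:correct}
For every value of $a$, a snapshot $T_i$ produced at time $\tau$ equals
$\Top_{n_i}(S_\tau)$, and ExtractMin returns the least entry of the queue.
\end{theorem}

\begin{proof}
We use induction in the order in which the snapshots are produced, starting from
the empty ones at time $0$. Since $n_h\ge N$, the old $T_h$ is all of
$S_{\tau-n_h}$, and so the new one is $S_\tau$.

For $i<h$, let $\sigma$ be the largest multiple of $n_{i+1}$ with
$\sigma\le\tau$. The set $X$ of the selector of level $i$ is the result of
applying operations $\sigma+1,\dots,\tau$ to $\Top_{n_{i+1}}(S_\sigma)$. There
are at most $n_{i+1}-n_i$ of these operations. By Section~\ref{sec:feed} and
Lemma~\ref{lem:local}, we get $T_i=\Top_{n_i}(X)=\Top_{n_i}(S_\tau)$.

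Finally, at most $n_0-1$ operations are pending when ExtractMin is called. Its
answer is therefore correct by Lemma~\ref{lem:local} with $u=n_0$ and $m=1$.
\end{proof}

\subsection{I/O-complexity}
\begin{lemma}\label{lem:count}
In a selector of size $n$, no bucket ever has more than $6n$ offers, and the
first $r$ batches cause at most $r$ splits and at most $r$ joins.
\end{lemma}

\begin{proof}
Suppose that every bucket has at most $5n$ offers before a batch. Then each has
at most $6n$ after Step~1 and at most $4n$ after Step~2. A join adds fewer than
$n$ offers to a bucket that has at most $4n$. So the bound $5n$ holds again after
the batch.

Let $\Phi=\sum_b\max(0,|b|-2n)$, where $|b|$ is the number of offers in bucket
$b$. Step~1 raises $\Phi$ by at most $n$, and so does a join. Discarding offers
does not raise it. A split lowers it by $2n$, because both halves get at least
$2n$ offers. Suppose that $r$ batches cause $x$ splits and $y$ joins. Then
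$y\le x$, since a bucket always remains, and
$0\le\Phi\le rn+yn-2xn\le(r-x)n$. Hence $y\le x\le r$.
\end{proof}

We use the selection algorithm of Blum et al.\ \cite{BFPRT}. Implemented with
scans, it finds the element of any given rank in a list of $x$ elements in
$O(1+x/B)$ I/Os, using $O(B)$ words of memory.

\begin{lemma}\label{lem:selector}
Suppose that all keys fed to a selector of size $n$ lie in a set $K$ of at most
$2tn$ keys that does not depend on $a$. Then its first $r\le2t$ batches cost
$O(rn/B)$ I/Os in expectation, using $O(tB+t^2)$ words of memory.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, there are at most $3r$ calls to Open and at most $4r$
calls to Route. There are at most $2t+1$ buckets at any time, each with $O(t)$
runs. The interval endpoints, the bucket sizes and the locations of the runs take
$O(t^2)=O(n)$ words. We load them at the start of each batch and write them back
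at its end. All the bitmaps together take $O(t^3n)$ bits, which is $O(n)$ words
because $t^3\le w$.

Cells are nondecreasing along a sorted list. So each pass of Route$(Y)$ is a
simultaneous scan of one list and all the bitmaps, with one bitmap block and one
output block per bucket in memory. (A preliminary pass of the same kind finds the
lengths of the new runs.) This costs $O((|Y|+n)/B+t)=O((|Y|+n)/B)$ I/Os.

Open merges $O(t)$ runs in one pass and clears one bitmap. Each run is read only
once, so we charge the merge to the calls to Route that wrote the runs. The
remaining work on a set $Y$ consists of $O(1)$ scans and at most one selection.
In particular, the answer in Step~3(a) is obtained in sorted form by selecting
the $n$th least survivor and filtering the list. The total cost is therefore
$O((|Y|+n)/B)$ for each call Route$(Y)$.

It remains to bound $|Y|$. In Step~1 it is at most $n$. In Steps~2 and~3, $Y$
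comes from an opened bucket, so it has at most $6n$ offers and at most one
tombstone per key. Offers leave a bucket only when it is emptied, so each of
these tombstones has the same cell as some offer of the opened bucket. Its key is
thus either the key of such an offer or one of the $C$ keys counted in
Lemma~\ref{lem:hash}. Hence $|Y|\le12n+C$. The cost is $O(r(n+C)/B)$ for every
value of $a$, and $\mathbb E[C]\le8n$.
\end{proof}

\begin{theorem}[I/O complexity]\label{thm:io}
Any $U$ operations, starting from the empty queue, cost
$O(Uh/B)=O(\frac UB\log\frac NB/\log\log N)$ I/Os in expectation.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:correct}, the answers of the queue do not depend on $a$.
Neither, then, do the operations, even if they are chosen in response to earlier
answers. A selector of level $i$ created at time $\sigma$ sees only keys of
$\Top_{n_{i+1}}(S_\sigma)$ and keys of the next $n_{i+1}$ operations. These form
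a set of at most $2tn_i$ keys that does not depend on $a$, so
Lemma~\ref{lem:selector} applies.

The selectors of level $i$ are fed at most $U/n_i+tU/n_{i+1}=2U/n_i$ batches in
total, at an expected total cost of $O(U/B)$. The other work of level $i$ in
Section~\ref{sec:ops} consists of a $t$-way merge and scans, which cost
$O(n_i/B)$ I/Os after every $n_i$ operations. This is again $O(U/B)$. Summing
over the $h+1\le2h$ levels proves the theorem.
\end{proof}

\section{Conclusion and Discussion}
We have reproved the bound of Jiang and Larsen with a queue in which each level
costs $O(1/B)$ expected amortized I/Os per operation, with no charging between
levels. The analysis in \cite{JL} also has an additive term
$O(\frac1B\log^{0.01}N)$, which the main term absorbs only when
$\log\frac NB=\Omega(\log^{0.01}N\log\log N)$. No such term arises here, so the
proof covers every block size. The exponent $0.01$ can be replaced by any
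constant $\delta\in(0,1]$ by taking $t=\lfloor\log^{\delta/4}N\rfloor$.

Randomness enters only through Lemma~\ref{lem:hash}. We do not know whether a
deterministic queue can achieve the same bound.

\end{document}
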